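\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\mathrm{OGr}}
\newcommand{\sGr}{\mathrm{SGr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\let\le\leqslant
\let\ge\geqslant

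\begin{document}

\title[Complete intersections by counting sections]{Complete intersections in homogeneous varieties, by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Halic's criteria for a smooth subvariety of a rational homogeneous variety of Picard number one to be a complete intersection. When the normal bundle splits, a comparison of two Hilbert functions replaces the estimates of cohomological dimension. The proofs also enlarge the range in which the criteria hold.
\end{abstract}

\maketitle

\section*{Introduction}

Hartshorne's conjecture~\cite{hart-conj} predicts that a smooth subvariety of $\PP^N$ of dimension greater than $2N/3$ is a complete intersection. Faltings~\cite{falt-krit} confirmed it when the normal bundle is a sum of line bundles (see also~\cite{bad}). Ran~\cite{ran} and Holme--Schneider~\cite{hs} confirmed it in codimension two, for low degrees. Halic~\cite{halic} carried these results over to the varieties $V=G/P$, where $G$ is a simple complex group of rank $\ell\ge6$ and $P$ is a maximal parabolic subgroup. Our purpose is to give simpler proofs of the three theorems announced in his introduction. The main one is contained in the following statement.

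\begin{thmintro}[cf.~\ref{thm:split},~\ref{thm:few}]
A smooth subvariety $X\subset V$ of codimension $2\le\delta\le(\ell-2)/2$ is a complete intersection in each of the following cases:
\begin{itemize}[leftmargin=4ex]
\item $\cN_{X/V}$ is a direct sum of line bundles;
\item the ideal sheaf of $X$ is generated by at most $\ell-2\delta$ sections of line bundles $\cO_V(k)$.
\end{itemize}
\end{thmintro}

Halic assumes $\delta\le(\ell+1)/3$ and allows at most $(\ell+1)/2-\delta$ equations. His bounds imply ours, since $\delta$ is an integer and $\ell\ge6$.

As in~\cite{falt-krit,halic}, the equations of $X$ are found one at a time, and Kodaira vanishing first produces each of them as a formal section along $X$. The difficulty is to show that this section is algebraic. Halic does so by combining Faltings' bound~\cite{falt-hom} for the cohomological dimension of $V\setminus X$, the theory of partially ample subvarieties, and duality on a blow-up. His later treatment of codimension two~\cite{halic-g3} relies on criteria for the G3 property.

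We use a count of dimensions instead. The self-intersection formula shows that $X$ has the degree of the expected complete intersection. Therefore there are asymptotically no more formal sections than algebraic ones, and this forces every formal section to be a quotient of two algebraic sections. Counts of this kind go back to Siegel, and Hartshorne~\cite{hart-cd} used them to bound fields of formal rational functions. What we add is that the leading coefficient is known exactly. Fedorov~\cite{fed} recently used the same equality of degrees for low-degree subvarieties of $\PP^N$, counting sections on $X$ and on its Frobenius thickenings.

The second case of the theorem rests on the observation behind Faltings' Hauptlemma~\cite{falt-krit}. We deduce it directly, without the first case and without formal geometry.

The other two theorems of Halic concern codimension two, with no splitting hypothesis.

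\begin{thmintro}[cf.~\ref{thm:ran},~\ref{thm:low}]
Write $\omega_V=\cO_V(-m-3)$. Let $X\subset V$ be smooth of codimension two, with $[X]=d\cdot c_1(\cO_V(1))^2$ and $\det\cN_{X/V}=\cO_X(n)$. Each of the conditions
$$
d\le m(n-m),\qquad \sqrt d\le n/2\le m,\qquad d\le m^2
$$
implies that $X$ is a complete intersection.
\end{thmintro}

In~\cite{halic} the last condition is obtained for $\ell\ge11$, and is replaced by $d\le3m^2/10$ in lower rank. The underlying ideas remain those of Ran~\cite{ran} and Schneider~\cite{sch}. However, a short induction on $\PP^1$-bundles takes the place of the moduli of stable maps, and two Euler characteristics take the place of the computer table and of the asymptotic estimates for the discriminant.

Halic also gives variants for ambient varieties of higher Picard number \cite[Theorems 1.9, 2.3(i)]{halic}, which we do not treat. No result of~\cite{halic} is used below. The general facts about homogeneous varieties and stable bundles that we quote are stated in Appendix~\ref{app:quoted}.

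\section{A criterion for split normal bundles}

\begin{notation}
The ground field is $\mathbb C$, and varieties are reduced and irreducible. Projective varieties come with an ample line bundle $\cO(1)$. We write $\chi:=c_1(\cO(1))$ and $\deg Z:=\chi^{\dim Z}\cdot[Z]$. A \emph{complete intersection} of type $(d_1,\dots,d_j)$ is a subscheme of codimension $j$ defined by sections of $\cO(d_1),\dots,\cO(d_j)$.
\end{notation}

\begin{lemma}\label{lm:count}
Let $Y$ be a projective variety. Let $X$ be a smooth closed subvariety of positive dimension, contained in the smooth locus of $Y$, with ideal sheaf $\cJ$. Suppose that
$$
\cJ/\cJ^2\cong\bigoplus_{i=1}^c\cO_X(-a_i),\quad a_i>0,\qquad\text{and}\qquad\deg X=a_1\cdots a_c\cdot\deg Y.
$$
Put $R_k:=\varprojlim_r\Gamma\big(Y,(\cO_Y/\cJ^r)(k)\big)$. Then every $g\in R_b$ is induced by a section of $\cO_Y(b)$ over a Zariski open neighbourhood of $X$.
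\end{lemma}

\begin{proof}
Let $x:=\dim X$ and $y:=\dim Y=x+c$. The order of vanishing along $X$ defines a separated filtration of $R_k$, whose $r$-th graded piece embeds into $\Gamma\big(X,\Sym^r(\cJ/\cJ^2)(k)\big)$. Hence
$$
\dim R_k\le\sum_{\alpha\in\ZZ_{\ge0}^c}h^0\big(\cO_X(k-\alpha\cdot a)\big),\qquad\text{where }\alpha\cdot a:=\textstyle\sum_i\alpha_ia_i.
$$
Now $h^0(\cO_X(t))$ vanishes for $t<0$ and is asymptotic to $\deg X\cdot t^x/x!$ as $t\to\infty$. So, as $k\to\infty$, the sum is asymptotic to
$$
\frac{\deg X}{x!}\int_{\alpha\ge0,\;\alpha\cdot a\le k}(k-\alpha\cdot a)^x\,d\alpha
=\frac{\deg X}{a_1\cdots a_c}\cdot\frac{k^y}{y!}=\deg Y\cdot\frac{k^y}{y!}.
$$
The source of the linear map
$$
\Gamma(\cO_Y(k))\oplus\Gamma(\cO_Y(k-b))\longrightarrow R_k,\qquad(u,v)\longmapsto u-vg,
$$
has dimension asymptotic to twice this quantity. For large $k$ we thus find $(u,v)\neq(0,0)$ with $u=vg$. Here $v\ne0$, since a non-zero section on $Y$ cannot vanish to infinite order along $X$.

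At a point $p\in X$ we have $u\in(v)+\cJ_p^r$ for all $r$, so $u\in(v)$ in $\cO_{Y,p}$, by Krull's intersection theorem. Thus $u/v$ is regular along $X$. It induces $g$, because $v$ remains a non-zero-divisor in the $\cJ$-adic completion of $\cO_{Y,p}$.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $V$ be a smooth projective variety with $H^i(\cO_V(k))=0$ for $0<i<\dim V$ and all $k$. Let $X\subset V$ be a smooth subvariety of codimension $2\le\delta\le\dim X$, such that
$$
\cN_{X/V}\cong\bigoplus_{i=1}^\delta\cO_X(d_i),\quad0<d_1\le\dots\le d_\delta,\qquad[X]=d_1\cdots d_\delta\cdot\chi^\delta\ \text{ in }H^{2\delta}(V;\QQ).
$$
Then $X$ is a complete intersection of type $(d_1,\dots,d_\delta)$.
\end{theorem}

\begin{proof}
Since $[X]$ is a positive multiple of $\chi^\delta$, we have:
\begin{equation}\label{eq:meet}
X\text{ meets every closed subvariety of $V$ of dimension at least }\delta.
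\end{equation}
Let $1\le j\le\delta$. Suppose that $X$ lies in the smooth locus of an integral complete intersection $Y$ of type $(d_1,\dots,d_{j-1})$, and that its ideal $\cJ\subset\cO_Y$ satisfies $\cJ/\cJ^2\cong\bigoplus_{i\ge j}\cO_X(-d_i)$. For $j=1$ we take $Y=V$. We construct the next equation.

The summand $\cO_X(-d_j)$ gives a section of $(\cJ/\cJ^2)(d_j)\subset(\cO_Y/\cJ^2)(d_j)$. For $r\ge2$, the sheaf $(\cJ^r/\cJ^{r+1})(d_j)$ is a sum of line bundles $\cO_X(t)$ with $t\le(1-r)d_j<0$, so its $H^1$ vanishes by Kodaira's theorem. Hence the section lifts successively to every $(\cO_Y/\cJ^r)(d_j)$.

As $\deg X=d_j\cdots d_\delta\cdot\deg Y$, Lemma~\ref{lm:count} shows that this formal lift comes from a section $f$ of $\cO_Y(d_j)$ on an open set $U\supset X$. By~\eqref{eq:meet},
$$\dim(Y\setminus U)\le\delta-1\le\dim Y-2.$$
Since $Y$ is Cohen--Macaulay, $f$ extends to $Y$. It then extends to $V$, by the Koszul resolution of $\cO_Y$ and the vanishing assumed on $V$.

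The scheme $Y':=Y\cap\{f=0\}$ is a complete intersection of type $(d_1,\dots,d_j)$. The differential of $f$ along $X$ is the inclusion of the chosen summand. So $Y'$ is smooth along $X$, and the conormal bundle of $X$ in $Y'$ is $\bigoplus_{i>j}\cO_X(-d_i)$. Every component of $Y'$ meets $X$, by~\eqref{eq:meet}, and therefore equals the component which contains $X$. Thus $Y'$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral.

After $\delta$ steps we obtain an integral complete intersection which contains $X$ and has the same dimension, so it is $X$.
\end{proof}

\section{Applications to homogeneous varieties}

From now on $V=G/P$, with $G$ simple of rank $\ell\ge6$ and $P$ maximal parabolic, and $\cO_V(1)$ is the ample generator of $\Pic(V)$. As $V$ is Fano, Kodaira's theorem gives $H^i(\cO_V(k))=0$ for $0<i<\dim V$ and all $k$.

\subsection{Split normal bundles}

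\begin{theorem}\label{thm:split}
Let $X\subset V$ be a smooth subvariety of codimension $2\le\delta\le(\ell-2)/2$. If $\cN_{X/V}$ is a direct sum of line bundles, then $X$ is a complete intersection.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:crit}. Note that $\dim X\ge\ell-\delta>\delta$. Theorem~\ref{thm:BL}, with $q=\dim V-\ell$, gives $H^i(V;\ZZ)\cong H^i(X;\ZZ)$ for $i\le2$. So $\Pic(X)=\ZZ\cdot\cO_X(1)$, and $\cN_{X/V}=\bigoplus_i\cO_X(d_i)$. Each summand is globally generated and $q$-ample. As $q<\dim X$, it is non-trivial, so $d_i>0$.

By the self-intersection formula,
$$[X]|_X=c_\delta(\cN_{X/V})=d_1\cdots d_\delta\cdot\chi^\delta|_X.$$
It remains to see that $H^{2\delta}(V;\QQ)\to H^{2\delta}(X;\QQ)$ is injective. This is clear if $V$ is a projective space. In all other cases $\dim V\ge2\ell-2\ge4\delta$. Since $\cN_{X/V}$ is now known to be ample, injectivity follows from Theorem~\ref{thm:BL} with $q=0$.
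\end{proof}

\begin{remark}
The proof also covers $\delta=2$ for the orthogonal groups of rank five, which appear in \cite[Theorem 2.3(ii)]{halic}. There $\dim V\ge8$, and one may take $q=\dim V-7$ by~\cite{gold}.
\end{remark}

\subsection{Subvarieties defined by few equations}

\begin{theorem}\label{thm:few}
Let $X\subset V$ be a smooth subvariety of codimension $\delta$, whose ideal sheaf is generated by $a\le\ell-2\delta$ sections $f_i\in\Gamma(\cO_V(d_i))$. Then $\delta$ of these sections already generate it.
\end{theorem}

\begin{proof}
We claim that if a vector bundle $\cF$ on $X$ is a quotient of a sum of $b\le a$ line bundles, then some partial sum maps isomorphically onto $\cF$. We use induction on $b$, the case $b=0$ being trivial.

Let $\cK$ be the kernel and $\cM$ one of the summands. Let $Z$ and $W$ be the zero loci of $\cM\to\cF$ and of the projection $\cK\to\cM$. They are disjoint, because at a point of $Z$ the fibre of $\cK$ contains that of $\cM$. If both were non-empty, their codimensions in $V$ would add up to at most
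$$(\delta+\rk\cF)+(\delta+\rk\cK)=2\delta+b\le\ell,$$
contradicting Theorem~\ref{thm:meet}. If $W=\emptyset$, the other $b-1$ summands generate $\cF$, and induction applies. If $Z=\emptyset$, we apply induction to the vector bundle $\cF/\cM$ and add $\cM$ to the resulting partial sum. This proves the claim.

Apply it to $\bigoplus_i\cO_X(-d_i)\to\cI_X/\cI_X^2$. By Nakayama's lemma, $\delta$ of the $f_i$ define a scheme which coincides with $X$ in a neighbourhood of $X$. Any further component would have codimension at most $\delta$ and be disjoint from $X$, which Theorem~\ref{thm:meet} forbids.
\end{proof}

\section{On Hartshorne's question in codimension two}

\subsection{The setting}

Write $\omega_V=\cO_V(-m-3)$; one has $m>0$. Let $X\subset V$ be a smooth subvariety of codimension two, with $[X]=d\chi^2$. Theorem~\ref{thm:BL} gives $\det\cN_{X/V}=\cO_X(n)$ for some $n$, and $n\ge0$ because $\cN_{X/V}$ is globally generated.

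Since $H^2(\cO_V(-n))=0$, the Hartshorne--Serre correspondence~\cite{arr} yields a rank two bundle $\cE$ on $V$ with $\det\cE=\cO_V(n)$, and a section $s$ whose zero scheme is $X$. Thus $\cE|_X=\cN_{X/V}$, $c_2(\cE)=d\chi^2$, and there is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\cO_V(-n)\to\cE^\vee\xrightarrow{\ s\ }\cI_X\to0.
\end{equation}
We put
$$\Delta:=4d-n^2,\qquad e(j):=d-nj+j^2,\qquad\text{so that}\quad c_2(\cE(-j))=c_2(\cE^\vee(j))=e(j)\chi^2.$$

\subsection{$\Delta>0$, the degree is large}

The next lemma is Schneider's argument with Segre classes~\cite{sch}. We need only their non-negativity, which holds in all degrees up to $\dim X$.

\begin{lemma}\label{lm:segre}
If $\Delta>0$, then $\Delta<4\pi^2d/(\dim V-1)^2$.
\end{lemma}

\begin{proof}
The roots of $e$ are $\sqrt d\exp(\pm i\theta)$ with $0<\theta<\pi$, and $\Delta=4d\sin^2\theta$. The component of degree $j$ of $1/c(\cN_{X/V}^\vee)$ is
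$$d^{j/2}\,\frac{\sin(j+1)\theta}{\sin\theta}\,\chi^j.$$
It is the push-forward of $c_1(\cO_{\PP(\cN_{X/V})}(1))^{j+1}$. As $\cN_{X/V}$ is globally generated, its product with $\chi^{\dim X-j}$ is non-negative. Hence $\sin(j+1)\theta\ge0$ for $0\le j\le\dim X$. The first multiple of $\theta$ exceeding $\pi$ has negative sine, so $(\dim X+1)\theta\le\pi$. We conclude by $\sin\theta<\theta$.
\end{proof}

\begin{proposition}\label{prop:large}
If $\Delta>0$, then $d>m^2$.
\end{proposition}

\begin{proof}
Suppose that $d\le m^2$. Then Lemma~\ref{lm:segre} gives
\begin{equation}\label{eq:small}
0<\Delta<\Big(\frac{2\pi m}{\dim V-1}\Big)^2.
\end{equation}
We compare this with the lower bounds of Proposition~\ref{prop:RR}.

\smallskip\noindent(i) Let $V$ be a projective space, a quadric, the Cayley plane or the Freudenthal variety. There is a morphism $Q^6\to V$ from the smooth six-dimensional quadric which pulls $\cO(1)$ back to $\cO(1)$. It is a linear projection onto $\PP^6\subset V$ in the first case. In the other cases it is an inclusion; the last two varieties contain $Q^8$ and $Q^{10}$. As $m\le\dim V-1$, we get $\Delta<4\pi^2<40$, which is impossible on $Q^6$.

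\smallskip\noindent(ii) Let $V$ be the Lagrangian Grassmannian of $A\oplus A^\vee$, with $\dim A=\ell$. Here $\dim V=\ell(\ell+1)/2$ and $m=\ell-2$, so $\dim V-1\ge4m$. Sending a line $W\subset A$ to $W\oplus W^\perp$ defines a morphism $\PP^4\subset\PP^{\ell-1}\to V$ which pulls $\cO(1)$ back to $\cO(2)$. The pull-back of $\cE$ has discriminant $4\Delta<\pi^2<11$, which is impossible on $\PP^4$.

\smallskip\noindent(iii) The remaining varieties are listed below. The orthogonal and symplectic Grassmannians are denoted by $\oGr$ and $\sGr$, and we recall that $\oGr(r-1;2r-1)\cong\oGr(r;2r)$.
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
$V$&$\dim V$&$m$&linear subspaces\\\hline
$\Gr(k;N)$, $2\le k\le N/2$, $N\ge7$&$k(N-k)$&$N-3$&$\PP^{N-k}$\\\hline
$\oGr(k;N)$, $2\le k\le\frac{N-3}2$, $N\ge12$&$k(2N-3k-1)/2$&$N-k-4$&$\PP^k$, $\PP^{\lfloor N/2\rfloor-k}$\\\hline
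$\sGr(k;2\ell)$, $2\le k<\ell$&$k(4\ell-3k+1)/2$&$2\ell-k-2$&$\PP^k$, $\PP^{2\ell-2k+1}$\\\hline
$\oGr(r;2r)$, $r\ge6$&$r(r-1)/2$&$2r-5$&$\PP^{r-1}$\\\hline
others of type $E_6$, $E_7$, $E_8$&$\ge21,\,33,\,57$&$\le8,\,14,\,26$&$\PP^4$ ($\PP^3$ in $E_6/P_4$)\\\hline
\end{tabular}
\end{center}
In every row $\dim V-1\ge2m$; in the first three it suffices to check $k=2$, where $\dim V$ is least and $m$ is greatest. So $\Delta<\pi^2<11$, which is impossible if $V$ contains a linear $\PP^4$.

This leaves $\oGr(3;12)$, $\oGr(3;13)$ and $E_6/P_4$, with $(\dim V,m)=(21,5)$, $(24,6)$ and $(29,4)$. For these~\eqref{eq:small} gives $\Delta<3$, which is impossible on a plane.
\end{proof}

\subsection{$\Delta\le0$, multisecant lines}

The variety $V$, embedded by $\cO_V(1)$, is covered by lines. For such a line $L$, the Euler characteristic of $\cN_{L/V}(-1)$ is $\deg\cN_{L/V}=m+1$. So the lines of $V$ through a given point $p$ form a projective scheme $M_p$ of dimension at least $m+1$. For projective spaces the next lemma is due to Ran~\cite{ran}.

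\begin{lemma}\label{lm:secant}
Let $p\in V\setminus X$ and $0\le k\le m$. If $e(0),\dots,e(k)$ are non-zero, there is a line $L\in M_p$ such that $s|_L$ vanishes on a divisor of degree $k+1$.
\end{lemma}

\begin{proof}
For a projective variety $B$ with a finite morphism to $M_p$, let $U\to B$ be the induced $\PP^1$-bundle, $u:U\to V$ the evaluation, and $\sigma\subset U$ the section contracted to $p$. The fibres of $u$ over $V\setminus\{p\}$ are finite, so $(u^*\chi)^{\dim U}>0$.

For $j=0,\dots,k+1$ we construct such a $B$, of dimension at least $m+1-j$, and sections $D_1,\dots,D_j\subset U$ disjoint from $\sigma$, such that $u^*s$ vanishes on the Cartier divisor $D:=D_1+\dots+D_j$. For $j=k+1$, any fibre of $U$ is the required line. For $j=0$, take a component of $M_p$ of maximal dimension.

Suppose the construction is made for some $j\le k$. The line bundles $\cO_U(D)$ and $u^*\cO_V(j)$ have the same degree on the fibres and are trivial along $\sigma$, so they are isomorphic. Dividing $u^*s$ by the equation of $D$ thus gives a section $s'$ of $u^*(\cE(-j))$. The second Chern class $e(j)u^*\chi^2$ of this bundle is non-zero, as $\dim U\ge2$. So $s'$ vanishes somewhere.

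Let $B'$ be a reduced irreducible component of its zero locus; then $\dim B'\ge\dim B-1$. Since $s(p)\neq0$, the variety $B'$ misses $\sigma$, and is therefore finite over $B$. After base change to $B'$, the section $s'$ vanishes on the diagonal section, which we take as $D_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:ran}
If $d\le m(n-m)$ or $\sqrt d\le n/2\le m$, then $X$ is a complete intersection.
\end{theorem}

\begin{proof}
The first condition says that $e(m)\le0$. So in both cases $\Delta\le0$ and $n>0$. By Theorem~\ref{thm:stable} the bundle $\cE^\vee$ is not stable, that is, $\cE^\vee(k)$ has a non-zero section $t$ for some $k\le n/2$. Take $k$ minimal. Then $t$ vanishes on no divisor.

If $t$ vanishes nowhere, $\cE$ is an extension of line bundles. It splits, because line bundles on $V$ have no $H^1$, and the two components of $s$ define $X$.

Otherwise the zero scheme of $t$ has codimension two and class $e(k)\chi^2$, so $e(k)>0$. The function $e$ decreases up to $n/2$, hence $e(j)>0$ for all $j\le k$. Either hypothesis now gives $k\le m$. Since $k<n$, the sequence~\eqref{eq:koszul} shows that $f:=t(s)\in\Gamma(\cI_X(k))$ is non-zero; in particular $k>0$. Choose $p$ with $f(p)\ne0$. On the line provided by Lemma~\ref{lm:secant}, $f$ is a non-zero form of degree $k$ with $k+1$ zeros, a contradiction.
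\end{proof}

\subsection{Subvarieties of low degree}

\begin{theorem}\label{thm:low}
If $d\le m^2$, then $X$ is a complete intersection.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:large} gives $\Delta\le0$, that is, $\sqrt d\le n/2$. If $n\le2m$, the second condition of Theorem~\ref{thm:ran} holds. If $n\ge2m$, then $d\le m^2\le m(n-m)$, which is the first.
\end{proof}

\appendix

\section{Quoted results}\label{app:quoted}

Here $V=G/P$, with $G$ simple of rank $\ell$ and $P$ maximal parabolic. A globally generated bundle $\cF$ on a projective variety is \emph{$q$-ample} if the morphism defined by $\cO_{\PP(\cF)}(1)$ has fibres of dimension at most $q$. This property passes to restrictions and quotients, and for $q=0$ it is ampleness.

\begin{theorem}\label{thm:BL}
Let $X\subset V$ be a smooth subvariety of codimension $\delta$.
\begin{enumerate}[leftmargin=5ex,label={\rm(\roman*)}]
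\item {\rm(Faltings~\cite{falt-hom}, Goldstein~\cite{gold})} The tangent bundle of $V$, and hence $\cN_{X/V}$, is globally generated and $(\dim V-\ell)$-ample.
\item {\rm(Sommese~\cite{som}; see also~\cite{svdv})} If $\cN_{X/V}$ is $q$-ample, then $\pi_i(V,X)=0$ for $i\le\dim V-2\delta-q+1$. In particular, $H^i(V;\ZZ)\to H^i(X;\ZZ)$ is an isomorphism for $i\le\dim V-2\delta-q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{falt-hom}; see \cite{hll,mos} for the optimal bounds]\label{thm:meet}
Two closed subvarieties of $V$ whose codimensions add up to at most $\ell$ have non-empty intersection.
\end{theorem}

\begin{theorem}[\cite{uy}, {\cite[Chapter IV]{kob}}]\label{thm:stable}
A slope-stable bundle of rank two on $V$ satisfies $(4c_2-c_1^2)\cdot\chi^{\dim V-2}>0$.
\end{theorem}

This is the Bogomolov--L\"ubke inequality with its equality case. Equality would make the endomorphism bundle flat, hence trivial because $V$ is simply connected, whereas a stable bundle is simple.

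\section{Integrality conditions}

The following are instances of Schwarzenberger's conditions~\cite[Appendix One]{hirz} and of their analogue on a quadric.

\begin{proposition}\label{prop:RR}
Let $\cF$ be a rank two bundle on $\PP^2$, $\PP^4$ or $Q^6$, with $4c_2-c_1^2=\Delta\chi^2$ and $\Delta>0$. Then $\Delta\ge3$, $\Delta\ge11$ or $\Delta\ge40$, respectively.
\end{proposition}

\begin{proof}
After twisting, $c_1=\varepsilon\chi$ and $c_2=c\chi^2$ with $\varepsilon\in\{0,1\}$ and $c\in\ZZ$. Then $\Delta=4c-\varepsilon$ and $c\ge1$, which settles $\PP^2$.

Let $h$ be the Hilbert polynomial of the variety. By Riemann--Roch, the Euler characteristic of $\cF(-3)$ is $h(y_1-3)+h(y_2-3)$, where $y_1,y_2$ are the roots of $y^2-\varepsilon y+c$. Its values are shown in the last two columns.
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
&$h(y-3)$&$\varepsilon=0$&$\varepsilon=1$\\\hline
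$\PP^4$&$(y+1)y(y-1)(y-2)/24$&$c(c+1)/12$&$c(c+2)/12$\\\hline
$Q^6$&$y^2(y^2-1)(y^2-4)/360$&$-c(c+1)(c+4)/180$&$-c(c+2)(2c-3)/360$\\\hline
\end{tabular}
\end{center}
These numbers must be integers. On $\PP^4$ this excludes $c=1,2$, so $\Delta\ge11$.

On $Q^6$ with $\varepsilon=0$ and $c\le9$, divisibility by $5$ leaves $c=1,4,5,6,9$. Then $c(c+1)(c+4)$ equals $10,160,270,420,1170$, and none of these is a multiple of $180$. With $\varepsilon=1$ and $c\le10$, divisibility by $10$ leaves $c=4,8,10$. Then $c(c+2)(2c-3)$ equals $120,1040,2040$, and none of these is a multiple of $360$. Hence $\Delta\ge40$.
\end{proof}

\end{document}
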